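\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\sect}[1]{\par\bigskip{\bf\large #1}\nopagebreak\par\medskip}
\newcommand{\hd}[1]{\par\medskip{\bf #1}}
\newcommand{\fin}{\hfill$\Box$\par\medskip}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\begin{document}
\begin{center}
{\Large\bf A Wiener-type formula for capacities of condensers and a
criterion for strong completeness}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

{\small{\bf Abstract.} We express the capacity of a condenser with two
arbitrary disjoint plates in $\R^n$, up to constants independent of
the plates, by the capacities of the portions of each plate lying in
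balls. No regularity, thickness or separation is assumed. The formula
holds for the Newtonian kernel and for the Riesz kernels
$|x-y|^{\alpha-n}$ with $\alpha<3$, and this range is sharp. It has
versions for the Green capacity in an arbitrary domain and for the
conformal capacity in the plane. The same method settles N.~Zorii's
question whether the signed measures of finite energy associated with
a closed condenser form a complete space. For any perfect kernel this
is so exactly when the cones of measures on the positive and negative
plates make a nonzero angle. For the Riesz kernels of all orders
$0<\alpha<n$ we turn this into a necessary and sufficient condition of
Wiener type. The condition can fail for every order, contrary to an
assertion in the literature. We also characterize the countable
systems of plates which give a complete space for every choice of
signs.}

\sect{1. Introduction}

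Two basic tools in the theory of capacities of sets are Wiener's
series, which measures a set by the capacities of its pieces, and the
theorem of H.~Cartan~\cite{Ca} that the positive measures of finite
energy form a complete space. The purpose of this paper is to obtain
counterparts of both for condensers.

The capacity of a condenser $\A=(A^+,A^-)$ is the reciprocal of the
infimum of the energies of $\mu-\nu$, where $\mu$ and $\nu$ are
probability measures on $A^+$ and $A^-$. A general theory of such
capacities, allowing countably many plates, was built by
N.~Zorii~\cite{Z1}; see also~\cite{Z2}. It assumes the kernel to be
bounded on $A^+\times A^-$ and the total charge to be bounded, which
limits the cancellation between the two signs. Two questions arise
when these assumptions are dropped.

{\it How large is the capacity?} For touching plates, B.~Fuglede and
N.~Zorii~\cite{FZ1,FZ2} showed that solvability of the minimum energy
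problem is equivalent to the finiteness of a Green capacity, but that
is again the capacity of a condenser. Estimates by the sizes of the
separate plates are known with constants depending on the distance
between them; see~\cite[\S\,6]{V} for the conformal case. The
Newtonian capacity of a condenser can also be viewed as a Sobolev
trace seminorm. However, the description of traces in~\cite{TV}
requires thick sets, and that in~\cite{T} loses in the exponent.

Let $C(\cdot)$ be the capacity of a set for the kernel
$|x-y|^{\alpha-n}$, and put
\[
V(x)=\int_0^\infty
\Bigl(\frac{\min_\pm C(A^\pm\cap B(x,r))}{r^{n-\alpha}}\Bigr)^2
\frac{dr}{r^{1+\alpha}}.
\]
We prove that for {\it arbitrary\/} disjoint plates and $\alpha<3$,
\[
\capa\A\asymp\min\{C(A^+),C(A^-)\}+\int_{\R^n}V\,dx,
\]
with constants depending only on $n$ and $\alpha$ (Theorem~1). Thus
screening, near contact and interpenetration of the plates are all
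accounted for by quantities that involve one plate at a time. To our
knowledge this is new even for the Coulomb kernel in $\R^3$.

{\it Is the space of all measures of finite energy associated with a
closed condenser complete?} This is the question left open
in~\cite[Remark~24]{Z1}. Theorem~3 answers it for every perfect kernel
on a locally compact space. For the Riesz kernels of {\it all\/}
orders, Theorem~4 shows that the space is complete if and only if
\[
\int_KV\,dx\le M\,C(K)\quad\mbox{for all compact }K\subset\R^n
\]
with some constant $M$. It also gives an equivalent test on single
cubes. Completeness fails already for two parallel planes in $\R^3$.
This corrects the assertion, made in~\cite[Remark~24]{Z1} and restated
in~\cite[Th.~3.10]{D1}, that it always holds for the Riesz kernels.
The closest earlier observation known to us is the example
in~\cite[Appendix]{D2} of a measure of finite Green energy whose
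difference with its balayage has no well-defined Riesz energy.

The results are stated in Sec.~3 and~4 and proved in Sec.~5\,--\,12.
We use several known devices: dyadic models of the capacity of a set
and their reading as electrical networks~\cite{HW,BP,Ly}, averaging
over dyadic grids~\cite{GJ}, the decomposition of a kernel over
scales~\cite{FL}, and the duality for condensers from~\cite{Z1}. The
main new ingredients are the two constructions of Sec.~6.

\sect{2. Preliminaries: energies, capacities, condensers}

{\bf 2.1.} A {\it kernel\/} on a locally compact Hausdorff space
$\mathbf X$ is a symmetric lower semicontinuous function $\kappa$ with
values in $(-\infty,\infty]$, nonnegative if $\mathbf X$ is not
compact. We write $\E$ for the space of Radon measures $\sigma$ such
that $\kappa$ is $|\sigma|\otimes|\sigma|$-integrable, and
$\|\sigma\|^2=\iint\kappa\,d\sigma\,d\sigma$ for the {\it energy}. The
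positive measures in $\E$ concentrated on a set $F$ form the cone
$\E^+(F)$, and $\E^+=\E^+(\mathbf X)$.

The kernel is {\it perfect\/} if $\|\cdot\|$ is a norm on $\E$, the
cone $\E^+$ is complete in this norm, and norm ({\it strong\/})
convergence in $\E^+$ implies vague convergence~\cite{F}. The Riesz
kernels are perfect~\cite{De,F}.

The {\it interior capacity\/} of a set $F$, and that of a pair of sets
$\A=(A^+,A^-)$, are given by
\[
C(F)^{-1}=\inf\|\lambda\|^2,\qquad
(\capa\A)^{-1}=\inf\|\mu-\nu\|^2,
\]
where $\lambda\in\E^+(F)$, $\mu\in\E^+(A^+)$ and $\nu\in\E^+(A^-)$ are
probability measures, and $\inf\varnothing=\infty$. The second
quantity is that of~\cite[Def.~5]{Z1} for two plates with unit
charges. Put
\[
\E(\A)=\{\mu-\nu:\ \mu\in\E^+(A^+),\ \nu\in\E^+(A^-)\}.
\]

A closed condenser in the sense of~\cite{Z1} is a countable, locally
finite family of closed plates with signs, plates of opposite signs
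being disjoint. The unions $A^+$ and $A^-$ of its positive and
negative plates are closed, and a measure on $A^\pm$ can be split
among the plates. So the semimetric space attached to the condenser
in~\cite{Z1} is mapped isometrically onto our $\E(\A)$, and it
suffices to study completeness for pairs.

\hd{2.2.} Except in Theorems~2 and~3 and their proofs,
$\mathbf X=\R^n$, $n\ge2$, and
\[
\kappa(x,y)=|x-y|^{-\beta},\qquad\beta=n-\alpha,\qquad0<\alpha<n.
\]
Constants implied by $\lesssim$ and $\asymp$ depend only on $n$ and
$\alpha$. Balls $B(x,r)$ are open, and $|F|$ is Lebesgue measure. The
capacity $C$ is subadditive on Borel sets~\cite{F}. Every
$\mu\in\E^+(F)$ is the strong limit of its restrictions to compact
subsets of $F$, so it is enough to test energy inequalities on
measures with compact support in~$F$.

A {\it cube\/} $Q$ is the image of $[0,1)^n$ under any similarity of
$\R^n$, and $\ell(Q)$ is its side. Bisecting $j$ times gives the
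family $\D_j(Q)$ of its dyadic subcubes of {\it generation\/}~$j$. The
members of $\D_1(Q)$ are the {\it children\/} of~$Q$. We put
\[
\D(Q)=\bigcup_{j\ge0}\D_j(Q),\qquad c_Q=\ell(Q)^\beta.
\]
The sign $\subset$ allows equality.

\sect{3. A Wiener-type formula for the capacity of a condenser}

{\bf 3.1.} Given $\A=(A^+,A^-)$ and $S\subset\R^n$, write
\[
w(S)=\min\{C(A^+\cap S),\,C(A^-\cap S)\}.
\]
The function $(x,r)\mapsto w(B(x,r))$ is lower semicontinuous, so we
can define
\begin{equation}\label{V}
V(x)=V_\A(x)=\int_0^\infty\Bigl(\frac{w(B(x,r))}{r^\beta}\Bigr)^2
\frac{dr}{r^{1+\alpha}},\qquad W(\A)=\int_{\R^n}V\,dx.
\end{equation}

\hd{Theorem 1.} {\it Let $A^+$ and $A^-$ be arbitrary disjoint subsets
of $\R^n$. If $0<\alpha<\min\{3,n\}$, then
\begin{equation}\label{main}
\capa\A\asymp\min\{C(A^+),C(A^-)\}+W(\A).
\end{equation}
If $3\le\alpha<n$, the inequality $\lesssim$ remains true, while the
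opposite one fails even in the class of compact plates.}

\hd{Corollary 1.} {\it Let $n\ge3$, $0<\alpha\le2$, and let $C_D$ be
the interior capacity for the $\alpha$-Green kernel of a domain
$D\subset\R^n$. For every $F\subset D$,
\[
C_D(F)\asymp C(F)+W(F,\R^n\setminus D),
\]
with constants independent of both $F$ and $D$.}

\hd{Remark 1.} For $F$ relatively closed in $D$, the minimum weak
energy problem of~\cite{FZ1} for the condenser $(F,\R^n\setminus D)$
is solvable if and only if $C_D(F)<\infty$. By Corollary~1, this means
that $C(F)<\infty$ and $V$ is integrable.

\hd{Remark 2.} Let $\rho(x)$ be the larger of the distances from $x$
to the two plates. Then always $V\lesssim\rho^{-\alpha}$. The two are
comparable wherever $B(x,2\rho(x))$ meets both plates in sets of
capacity comparable to $\rho(x)^\beta$. For instance, for two tangent
open balls $V$ behaves like $(|x_n|+|x'|^2)^{-\alpha}$ near the point
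of contact, where $x=(x',x_n)$. For $\alpha<3$ their capacity is
therefore finite exactly when $2\alpha<n+1$.

\hd{3.2.} In the plane, let $\lc$ denote the interior logarithmic
capacity. The {\it conformal capacity\/} $\capa_2\A$ of a pair of
disjoint nonempty compact sets is the infimum of $\int|\nabla u|^2$
over all $u\in C_c^\infty(\R^2)$ with
$\min_{A^+}u-\max_{A^-}u\ge1$. It is the reciprocal of their extremal
distance.

\hd{Theorem 2.} {\it For any disjoint nonempty compact sets
$A^\pm\subset\R^2$,}
\[
\capa_2\A\asymp\int_0^\infty\!\!\int_{\R^2}
\Bigl(\max_\pm\,\log\frac{4r}{\lc(A^\pm\cap B(x,r))}\Bigr)^{-2}
\frac{dx\,dr}{r^3}.
\]

\sect{4. On the strong completeness}

{\bf 4.1.} We begin with general kernels. The following result is an
analogue for cones of the familiar criterion for the sum of two
subspaces to be closed.

\hd{Theorem 3.} {\it Let $\kappa$ be a perfect kernel on a locally
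compact space, and let $A^\pm$ be closed sets with
$C(A^+\cap A^-)=0$. Then $\E(\A)$ is strongly complete if and only if
there is $\Lambda<\infty$ such that}
\begin{equation}\label{angle}
\|\mu\|+\|\nu\|\le\Lambda\,\|\mu-\nu\|\quad
\mbox{\it for all }\mu\in\E^+(A^+),\ \nu\in\E^+(A^-).
\end{equation}

For the Riesz kernels, (\ref{angle}) can be decided from the
capacities of pieces of the plates. There is no restriction on the
order here, although neither Frostman's maximum principle nor balayage
is available for $\alpha>2$.

\hd{Theorem 4.} {\it Let $0<\alpha<n$, and let $A^\pm\subset\R^n$ be
closed sets with $C(A^+\cap A^-)=0$. The following are equivalent.
\begin{itemize}
\item[\rm(i)] $\E(\A)$ is strongly complete.
\item[\rm(ii)] Inequality {\rm(\ref{angle})} holds with some
$\Lambda<\infty$.
\item[\rm(iii)] There is $M<\infty$ such that, for every cube $P$,
\[
\sum_{Q\in\D(P)}\frac{w(Q)^2}{\ell(Q)^{n-\alpha}}\le M\,w(P).
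\]
\item[\rm(iv)] There is $M<\infty$ such that
$\int_KV\,dx\le M\,C(K)$ for every compact~$K$.
\end{itemize}
Conditions {\rm(ii)\,--\,(iv)} are equivalent for arbitrary sets
$A^\pm$, and the constant in any one of them is bounded in terms of
$n$, $\alpha$ and the constant in any other.}

\hd{Corollary 2.} {\it For every $\alpha\in(0,n)$ there is a closed
condenser, with $A^+$ and $A^-$ at positive distance, such that
$\E(\A)$ is not complete.}

\hd{Proof.} Let $A^+$ be the union of the closed balls of radius $1/8$
centered on $\mathbb Z^n$, and let $A^-=A^++(1/2,0,\dots,0)$. Then
$\inf V>0$, so (iv) fails for large balls~$K$.\fin

\hd{Corollary 3.} {\it Under the hypotheses of Theorem\/ {\rm4}, the
completeness of $\E(\A)$ is preserved by bi-Lipschitz mappings of
$\R^n$. It holds whenever $\rho(x)\ge c|x|$ for all $x$ and some
$c>0$.}

\hd{Proof.} A bi-Lipschitz mapping $\Phi$ changes Lebesgue measure and
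capacities of sets by bounded factors. Hence $V_{\Phi(\A)}\circ\Phi$
is comparable to $V_\A$, and (iv) is preserved. The second assertion
follows from Remark~2 and
$\int_K|x|^{-\alpha}dx\lesssim|K|^{\beta/n}\lesssim C(K)$.\fin

\hd{Remark 3.} For two parallel hyperplanes and $\alpha>1$, the
failure of (\ref{angle}) can be seen directly. Take a nonzero
$\lambda\in\E^+(\{x_n=0\})$, let $\mu$ be its dilate by $R$, and let
$\nu$ be the translate of $\mu$ to $\{x_n=1\}$. By homogeneity,
$\|\mu-\nu\|/\|\mu\|=\|\lambda-\lambda'\|/\|\lambda\|$, where
$\lambda'$ is a translate of $\lambda$ through the distance $1/R$.
This tends to~$0$ as $R\to\infty$.

A Cauchy sequence in $\E(\A)$ does converge in Deny's space of
distributions of finite energy~\cite{De}. What can fail is that the
positive and negative parts of the limit have finite energy, as
membership in $\E$ requires both here and in~\cite{Z1}. Theorem~7
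of~\cite{Z1} is not affected, since its hypotheses keep the mutual
energy of $\mu$ and $\nu$ bounded.

\hd{4.2.} Now let $(A_i)_{i\in I}$ be a countable, locally finite
family of pairwise disjoint closed sets in $\R^n$. Each choice of
signs $s=(s_i)\in\{\pm1\}^I$ gives a condenser $\A_s$. Define $V_*$ by
(\ref{V}), with $w$ replaced by
\[
w_*(S)=\inf_{i\in I}\,C\Bigl(S\cap\bigcup_{j\ne i}A_j\Bigr).
\]

\hd{Theorem 5.} {\it For $0<\alpha<n$ the following are equivalent.
\begin{itemize}
\item[\rm(a)] $\E(\A_s)$ is strongly complete for every $s$.
\item[\rm(b)] There is $M<\infty$ such that, for every $s$ and every
finite family of measures $\mu^i\in\E^+(A_i)$,
\[
M^{-1}\sum\|\mu^i\|^2\le\Bigl\|\sum s_i\mu^i\Bigr\|^2\le
M\sum\|\mu^i\|^2.
\]
\item[\rm(c)] There is $M<\infty$ such that
$\int_KV_*\,dx\le M\,C(K)$ for every compact~$K$.
\end{itemize}}

\hd{4.3.} The rest of the paper contains the proofs. In Sec.~5 we pass
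from $\R^n$ to the tree of dyadic subcubes of a cube. In Sec.~6 we
construct nearly optimal charges and voltages on that tree, and Sec.~7
provides test functions. Theorems~1\,--\,5 are then proved in
Sec.~8\,--\,12.

\sect{5. Dyadic energies and capacities}

{\bf 5.1.} Let $\psi\ge0$ be a bounded Borel function with bounded
support and positive integral. For $\sigma\in\E$,
\begin{equation}\label{scales}
\int_{O(n)}\int_0^\infty\!\!\int_{\R^n}
\Bigl(\int\psi\Bigl(\frac{O^{-1}(x-z)}r\Bigr)d\sigma(x)\Bigr)^2
\frac{dz\,dr\,dO}{r^{n+\beta+1}}=b_\psi\|\sigma\|^2,
\end{equation}
where $0<b_\psi<\infty$ and $dO$ is the Haar probability measure.
Indeed, let $\Psi(t)$ be the mean of $\int\psi(z)\psi(z+h)\,dz$ over
$|h|=t$. By Fubini's theorem, the left-hand side is the energy of
$\sigma$ for the kernel
\[
\int_0^\infty\Psi(|x-y|/r)\,r^{-\beta-1}dr
=|x-y|^{-\beta}\int_0^\infty\Psi(t)\,t^{\beta-1}dt.
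\]

Define the {\it dyadic energy\/} of $\sigma$ in a cube $Q$ by
\[
\|\sigma\|_Q^2=\sum_{R\in\D(Q)}\sigma(R)^2/c_R.
\]
For signed measures it is not comparable to the energy, but the
following weaker relations will be enough.

\hd{Lemma 1.} (a) {\it For every $\varepsilon>0$ there is
$M_\varepsilon=M(\varepsilon,n,\alpha)$ such that every $\sigma\in\E$
concentrated on a cube $Q$ satisfies}
\[
\|\sigma\|^2\le M_\varepsilon\|\sigma\|_Q^2
+\varepsilon\,\bigl\||\sigma|\bigr\|^2.
\]

(b) {\it If $\mu\in\E^+(Q)$, then $\|\mu\|_Q\asymp\|\mu\|$.}

(c) {\it For any $\sigma\in\E$ and $L>0$ there is a cube
$P\supset B(0,L)$ with $\|\sigma\|_P\lesssim\|\sigma\|$.}

\hd{Proof.} (a) Take $\psi(x)=\max\{1-|x|,0\}$ in (\ref{scales}), and
fix $\delta\in(0,1)$. Given $r$, let $j=j(r)\ge0$ be the least integer
with $2^{-j}\diam Q\le\delta r$. The function $\psi((\cdot-z)/r)$
oscillates by at most $\delta$ on each $R\in\D_j(Q)$. Hence
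\[
\Bigl|\int\psi\Bigl(\frac{x-z}r\Bigr)d\sigma(x)\Bigr|\le
\sum_{R\in\D_j(Q),\ R\cap B(z,r)\ne\varnothing}|\sigma(R)|
+\delta\,|\sigma|(B(z,2r)).
\]
The number of terms in the sum is bounded in terms of $\delta$ and
$n$. So the integral of its square in $z$ is at most
$M(\delta,n)\,r^n\sum_{R\in\D_j(Q)}\sigma(R)^2$. As $j(r)=j$ implies
$r\ge2^{-j}\ell(Q)$, integration in $r$ bounds its contribution to
(\ref{scales}) by $M(\delta,n,\alpha)\|\sigma\|_Q^2$. The last term
contributes $\lesssim\delta^2\||\sigma|\|^2$, by (\ref{scales}) for
the indicator of a ball. It remains to take $\delta$ small.

(b) The sum of $1/c_R$ over all $R\in\D(Q)$ containing both $x$ and
$y$ is $\lesssim|x-y|^{-\beta}$. This gives one inequality, and (a)
with $\varepsilon=1/2$ gives the other.

(c) Consider the random cube
\begin{equation}\label{random}
P=l\,O\bigl(t+[-2,2)^n\bigr),
\end{equation}
where $t\in[0,1)^n$, $O\in O(n)$ and $\log l\in[\log L,\log2L]$ are
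independent and uniformly distributed. It always contains $B(0,L)$.
Fix $l$, $O$ and $j\ge2$, and put $r=2^{2-j}l$. The cubes of $\D_j(P)$
belong to a uniformly shifted lattice of cubes of side $r$. Thus the
mean over $t$ of $\sum_{R\in\D_j(P)}\sigma(R)^2$ is at most
\[
r^{-n}\int_{\R^n}\sigma\bigl(z+rO[0,1)^n\bigr)^2dz.
\]
Multiply by $r^{-\beta}$, sum over $j\ge2$, and average over $l$ and
$O$. By (\ref{scales}) the result is $\lesssim\|\sigma\|^2$.
Generations $0$ and $1$ are controlled by generation~$2$ through the
Cauchy--Schwarz inequality. So the expectation of $\|\sigma\|_P^2$ is
$\lesssim\|\sigma\|^2$.\fin

\hd{5.2.} For a set $F$ and a cube $Q$, define
\[
\gamma(Q)^{-1}=\inf\|\lambda\|_Q^2,\qquad
\Gamma(Q)=\sum_{Q'\in\D_1(Q)}\gamma(Q'),
\]
the infimum being over probability measures $\lambda\in\E^+(F\cap Q)$.
It is unchanged if $\lambda$ is required to have compact support in
$F\cap Q$. By definition,
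\begin{equation}\label{mass}
\mu(Q)^2\le\gamma(Q)\,\|\mu\|_Q^2\quad\mbox{for all }\mu\in\E^+(F).
\end{equation}

\hd{Lemma 2.} {\it Write $\gamma,\Gamma,c$ for
$\gamma(Q),\Gamma(Q),c_Q$. Then $\gamma\asymp C(F\cap Q)$ and}
\[
\gamma=\frac{c\,\Gamma}{c+\Gamma}\le c,\qquad
\gamma\le\Gamma\le(1+2^\alpha)\gamma,\qquad
\frac{\gamma^2}c\le\Gamma-\gamma\le\frac{\Gamma^2}c.
\]

{\bf Proof.} The first claim follows from Lemma~1(b). For a
probability measure $\lambda$ on $Q$ we have
$\|\lambda\|_Q^2=1/c+\sum_{Q'}\|\lambda\|_{Q'}^2$, the sum being over
the children. Minimizing first within each child, and then over the
masses of the children, gives $1/\gamma=1/c+1/\Gamma$. Hence
$\gamma\le c$ for every cube, and so $\Gamma\le2^{n-\beta}c=2^\alpha
c$. The remaining claims follow from
$\Gamma-\gamma=\gamma\Gamma/c$.\fin

For $F=A^\pm$ we write $\gamma^\pm$ and $\Gamma^\pm$. Put
\[
\tau_Q=\frac{\min\{\gamma^+(Q),\gamma^-(Q)\}^2}{c_Q},\qquad
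V_P=\sum_{Q\in\D(P)}\frac{\tau_Q}{|Q|}\,1_Q.
\]
By Lemma~2, $\tau_Q\asymp w(Q)^2/c_Q$ and $\tau_Q\le c_Q$.

\hd{Lemma 3.} {\it We have $V_P\lesssim V$ for every cube $P$, and
$\int_KV\,dx\lesssim\sup_P\int_KV_P\,dx$ for every Borel set $K$. In
particular,}
\[
W(\A)\asymp\sup_P\sum_{Q\in\D(P)}\tau_Q.
\]

{\bf Proof.} Note that
$V(x)=\int_0^\infty w(B(x,r))^2r^{-n-\beta-1}dr$. If $x\in Q$, then
$Q\subset B(x,r)$ for $\diam Q<r<2\diam Q$. These intervals are
disjoint for different generations, which gives the first claim.

Let $P$ be the random cube (\ref{random}), and let $|x|\le L/2$ and
$r\le L/8$. With probability at least $2^{-n}$, the ball $B(x,r)$ lies
in some $Q\in\D(P)$ with $4r<\ell(Q)\le8r$. Therefore
\[
\frac{w(B(x,r))^2}{r^{n+\beta}}\lesssim
\mathbb E\sum_{Q\in\D(P),\ 4r<\ell(Q)\le8r}\frac{\tau_Q}{|Q|}1_Q(x).
\]
Integrate against $dr/r$ over $(0,L/8)$ and against $dx$ over
$K\cap B(0,L/2)$, and let $L\to\infty$.\fin

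\sect{6. Charges and voltages on a dyadic tree}

In this section a cube $P$ is fixed, and all cubes belong to $\D(P)$.

\hd{6.1.} By Lemma~2, capacity fails to be additive over the children
of $Q$ by about $\gamma(Q)^2/c_Q$. We show that a charge of this size
can be sent from every $Q$ down to the set $F$, at a cost
proportional to the total charge.

\hd{Lemma 4.} {\it Fix a set $F$ and $N\ge1$. For the cubes $Q$ of
generation at most $N$ with $\gamma(Q)>0$ there are probability
measures $\pi_Q\in\E^+$, with compact support in $F\cap Q$, having the
following property. If $0\le m_Q\le\gamma(Q)^2/c_Q$ for all $Q$, and
$m_Q=0$ from generation $N$ on, then the numbers
$f_R=\sum_{Q\supsetneq R}m_Q\pi_Q(R)$ satisfy}
\[
\sum_Rf_R^2/c_R\le4m,\quad\mbox{\it where }m=\sum_Qm_Q.
\]

{\bf Proof.} Cubes with $\gamma=0$ have $f=0$ and will be omitted. In
generation $N$ choose $\pi_Q$ with $\|\pi_Q\|_Q^2\le2/\gamma(Q)$. In
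the earlier generations put successively
\[
\pi_Q=\Gamma(Q)^{-1}\sum_{Q'\in\D_1(Q)}\gamma(Q')\,\pi_{Q'}.
\]
The restriction of $\pi_Q$ to a subcube $R$ of generation at most $N$
is a multiple of $\pi_R$. Hence, if $Q$ has generation less than $N$
and $Q'$ is its child,
\[
f_{Q'}=(f_Q+m_Q)\,\gamma(Q')/\Gamma(Q).
\]
Since $f_P=0$ and $m_Q\le\Gamma(Q)-\gamma(Q)$, induction gives
$f_Q\le\gamma(Q)$ and $f_Q+m_Q\le\Gamma(Q)$. Consequently
\[
\sum_{Q'\in\D_1(Q)}\frac{f_{Q'}^2}{\gamma(Q')}
=\frac{(f_Q+m_Q)^2}{\Gamma(Q)}
\le\frac{f_Q^2}{\Gamma(Q)}+2m_Q
=\frac{f_Q^2}{\gamma(Q)}-\frac{f_Q^2}{c_Q}+2m_Q.
\]
Summation over these $Q$ yields
\[
\sum_{j<N}\ \sum_{Q\in\D_j(P)}\frac{f_Q^2}{c_Q}
+\sum_{Q\in\D_N(P)}\frac{f_Q^2}{\gamma(Q)}\le2m.
\]
Finally, if $R\subset Q\in\D_N(P)$, then $f_R=f_Q\pi_Q(R)$. So
$\sum_{R\subset Q}f_R^2/c_R\le2f_Q^2/\gamma(Q)$, and the lemma
follows.\fin

We shall apply Lemma~4 to both plates with the same numbers
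$m_Q\in[0,\tau_Q]$. The measures
$\mu^\pm=\sum_Qm_Q\pi_Q^\pm\in\E^+(A^\pm\cap P)$ then have mass $m$,
and
\begin{equation}\label{flow}
\mu^\pm(R)=f_R^\pm+\sum_{Q\subset R}m_Q,\qquad
\|\mu^+-\mu^-\|_P^2=\sum_R\frac{(f_R^+-f_R^-)^2}{c_R}\le8m.
\end{equation}

\hd{6.2.} The opposite estimate needs a voltage which approaches a
given potential $U$ on $A^+$ and zero on $A^-$. In each cube we move
it towards the value required by the plate of larger capacity, and
ignore the other plate.

\hd{Lemma 5.} {\it Let $a\ge0$, and let $g_Q\ge0$ vanish for all but
finitely many $Q$. Put $U_Q=a+\sum_{R\supset Q}g_R$, and suppose that
\[
H=a^2\gamma^+(P)+\sum_Qc_Qg_Q^2+\sum_Q\tau_QU_Q^2<\infty.
\]
Then, for all $\mu\in\E^+(A^+\cap P)$ and $\nu\in\E^+(A^-\cap P)$,}
\[
a\,\mu(P)+\sum_Qg_Q\,\mu(Q)\lesssim H^{1/2}\,\|\mu-\nu\|_P.
\]

{\bf Proof.} We define numbers $e_Q^\pm\ge0$ with $e_Q^++e_Q^-=U_Q$ by
induction on the generation. Here $e_Q^-$ is the voltage. Let $e^\pm$
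be the numbers attached to the parent of $Q$; for $Q=P$ take $e^+=a$
and $e^-=0$. Drop the argument $Q$ from $\gamma^\pm$, $\Gamma^\pm$ and
$c$. If $\Gamma^+\le\Gamma^-$, put
\[
\delta_Q=\frac{\Gamma^-e^-}{c+\Gamma^-},\qquad
e_Q^-=e^--\delta_Q,\qquad e_Q^+=e^++\delta_Q+g_Q.
\]
Otherwise use the same formulas with the superscripts interchanged.

Suppose $\Gamma^+\le\Gamma^-$. By Lemma~2,
\[
\Gamma^-(e_Q^-)^2+c\,\delta_Q^2=\gamma^-(e^-)^2.
\]
Also, since $e^+\le e_Q^+\le U_Q$,
\begin{align*}
\Gamma^+(e_Q^+)^2-\gamma^+(e^+)^2
&\le(\Gamma^+-\gamma^+)U_Q^2+2\Gamma^+U_Q(\delta_Q+g_Q)\\
&\le4(\Gamma^+)^2U_Q^2/c+\tfrac12c\,\delta_Q^2+c\,g_Q^2.
\end{align*}
The other case is symmetric, so in both cases
\[
\sum_\pm\Gamma^\pm(e_Q^\pm)^2+\tfrac12c\,\delta_Q^2\le
\sum_\pm\gamma^\pm(e^\pm)^2+c\,g_Q^2+4(1+2^\alpha)^2\tau_QU_Q^2.
\]
The first sum on the left equals the total, over the children of $Q$,
of the first sums on the right. Adding the inequalities for all cubes
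of generation at most $N$, we obtain
\begin{equation}\label{bell}
\sum_{Q\in\D_N(P)}\sum_\pm\gamma^\pm(Q)(e_Q^\pm)^2
+\sum_{j\le N}\ \sum_{Q\in\D_j(P)}c_Q\delta_Q^2\lesssim H.
\end{equation}

Put $\sigma=\mu-\nu$. For large $N$, the quantity to be estimated is
\[
\sum_{Q\in\D_N(P)}U_Q\mu(Q)=\sum_{Q\in\D_N(P)}e_Q^-\sigma(Q)
+\sum_{Q\in\D_N(P)}\bigl(e_Q^+\mu(Q)+e_Q^-\nu(Q)\bigr).
\]
The first sum on the right equals the sum of $(e_Q^--e^-)\sigma(Q)$
over all cubes of generation at most $N$. As
$|e_Q^--e^-|\le\delta_Q+g_Q$, it is $\lesssim H^{1/2}\|\sigma\|_P$ by
(\ref{bell}). By (\ref{mass}) and (\ref{bell}), the second sum is
\[
\lesssim H^{1/2}\Bigl(\sum_{Q\in\D_N(P)}
\bigl(\|\mu\|_Q^2+\|\nu\|_Q^2\bigr)\Bigr)^{1/2}.
\]
The sum in parentheses is a tail of the convergent series
$\|\mu\|_P^2+\|\nu\|_P^2$, so it tends to~$0$ as $N\to\infty$.\fin

\sect{7. The dual extremal problem; bounded test functions}

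Write $[u]^2=b\int|\xi|^\alpha|\hat u(\xi)|^2d\xi$. By the Fourier
representation of the energy \cite[Chap.~VI, \S\,1]{L}, the constant
$b=b(n,\alpha)$ can be chosen so that
\begin{equation}\label{dualnorm}
\|\sigma\|=\sup\Bigl\{\int u\,d\sigma:\ u\in C_c^\infty(\R^n),\
[u]\le1\Bigr\}
\end{equation}
for all $\sigma\in\E$ with compact support. The next lemma is a
two-plate version of \cite[Th.~2]{Z1}, with smooth functions in place
of potentials.

\hd{Lemma 6.} {\it For disjoint nonempty compact sets $K^\pm$,}
\[
\capa(K^+,K^-)=\inf\Bigl\{[u]^2:\ u\in C_c^\infty(\R^n),\
\min_{K^+}u-\max_{K^-}u\ge1\Bigr\}.
\]

{\bf Proof.} Let $\sigma=\mu-\nu$, where $\mu$ and $\nu$ are any
probability measures on $K^+$ and $K^-$. If the supremum in
(\ref{dualnorm}) is finite, then the mollifications of $\sigma$ have
bounded energy. The mutual energy of the mollifications of $\mu$ and
$\nu$ also stays bounded, so $\mu,\nu\in\E^+$ by lower semicontinuity.
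Thus $\capa(K^+,K^-)^{-1/2}$ is the infimum of that supremum over the
vaguely compact convex set of all such $\sigma$. By the minimax
theorem~\cite{Fan}, the infimum and the supremum can be interchanged.
Since $\inf_\sigma\int u\,d\sigma=\min_{K^+}u-\max_{K^-}u$, the lemma
follows.\fin

\hd{Lemma 7.} {\it Let $\alpha<3$, and let $K^\pm$ be disjoint compact
sets of positive capacity. There is a continuous function $v$ with
compact support such that $|v|\le1$, $[v]^2\lesssim\capa(K^+,K^-)$,
and $v(x)-v(y)=1$ for all $x\in K^+$, $y\in K^-$.}

\hd{Proof.} For $t\in\R$ put $T_tu=|u-t|-|t|$. We claim that
$[T_tu]\lesssim[u]$ for $u\in C_c^\infty$. For $\alpha\le2$ this is
clear from the expression of $[u]$ by first differences or by the
gradient.

Let $2<\alpha<3$. Since $|\xi|^\alpha\asymp\sum|\xi_i|^\alpha$, it is
enough to prove the claim for functions of one variable. We use the
theorem of G.~Bourdaud and Y.~Meyer~\cite{BM}: for $0<s<3/2$ and real
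$f\in H^s(\R)$, one has $\|\,|f|\,\|_{H^s}\le M_s\|f\|_{H^s}$. By
dilation it gives $[\,|f|\,]\lesssim[f]$ for $f\in C_c^\infty(\R)$.
Take $0\le\chi\in C_c^\infty(\R)$ equal to $1$ near $0$, and put
$\chi_R=\chi(\cdot/R)$. For large $R$ we have
$T_tu=|u-t\chi_R|-|t|\chi_R$, whence
$[T_tu]\lesssim[u]+|t|\,[\chi_R]$. As
$[\chi_R]^2=R^{1-\alpha}[\chi]^2\to0$, the claim follows.

Now take $u$ admissible in Lemma~6 with $[u]^2\le2\capa(K^+,K^-)$, and
put $t=\max_{K^-}u$ and $v=(T_tu-T_{t+1}u)/2$.\fin

\sect{8. Proof of Theorem 1 and Corollary 1}

{\bf 8.1. The upper bound.} Let $0<\alpha<n$ and
$C(A^+)+W(\A)<\infty$. Take $\mu\in\E^+(A^+)$ and $\nu\in\E^+(A^-)$
with compact supports. By Lemma~1(c) there is a cube $P$ containing
both supports with $\|\mu-\nu\|_P\lesssim\|\mu-\nu\|$. Lemma~5 with
$a=1$ and $g=0$, together with Lemmas~2 and~3, gives
\begin{equation}\label{upper}
\mu(\R^n)^2\lesssim\bigl(C(A^+)+W(\A)\bigr)\,\|\mu-\nu\|^2.
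\end{equation}
By approximation, (\ref{upper}) holds without the restriction on the
supports. Since the plates can be interchanged, this proves $\lesssim$
in (\ref{main}).

\hd{8.2. The lower bound.} Let $\alpha<3$. From
$\|\mu-\nu\|^2\le\|\mu\|^2+\|\nu\|^2$ we get
$\min\{C(A^+),C(A^-)\}\le2\capa\A$. By Lemma~3, it remains to prove
that
\begin{equation}\label{lower}
\sum_{j<N}\ \sum_{Q\in\D_j(P)}\tau_Q\lesssim\capa\A
\end{equation}
for every cube $P$ and every $N$. Both sides scale alike under
similarities, so let $P=[0,1)^n$. We may assume $\gamma^\pm(P)>0$.
Take the measures $\pi_Q^\pm$ of Lemma~4. The unions of their supports
are compact sets $K^\pm\subset A^\pm$. Let $v$ be the function of
Lemma~7 for these sets; then $[v]^2\lesssim\capa\A$.

Choose a real Schwartz function $\varphi$ whose Fourier transform has
compact support and equals $\int\varphi=1$ near the origin. For
$k\in\mathbb Z$ put $\varphi_k=2^{kn}\varphi(2^k\cdot)$ and
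$v_k=v*(\varphi_k-\varphi_{k-1})$, so that $v=\sum_kv_k$ uniformly.
For every cube $R$ of side $2^{-k}$ in the standard dyadic grid of
$\R^n$, put
\[
g_R=\sup_R\,\bigl(|v_k|+2^{-k}|\nabla v_k|\bigr).
\]
The Fourier transform of $v_k$ is supported where $|\xi|\asymp2^k$.
The Sobolev inequality on each cube and Plancherel's theorem therefore
give
\[
\sum_{\ell(R)=2^{-k}}|R|\,g_R^2\lesssim
\sum_{i=0}^{n+1}2^{-2ki}\|\nabla^iv_k\|_{L^2}^2\lesssim\|v_k\|_{L^2}^2.
\]
As $c_R=2^{k\alpha}|R|$ and $|v|\le1$, it follows that
\begin{equation}\label{G}
G:=\sum_Rc_Rg_R^2\lesssim[v]^2,\qquad g_R\lesssim1.
\end{equation}

For $x,y\in Q$, estimate the coarse terms of $\sum_k(v_k(x)-v_k(y))$
by the gradient, and the fine terms by their size:
\begin{equation}\label{osc}
|v(x)-v(y)|\le o_Q+\sum_{R\subsetneq Q}g_R\bigl(1_R(x)+1_R(y)\bigr),
\qquad o_Q=\sqrt n\,\sum_{j\ge0}2^{-j}g_{Q^{(j)}}.
\end{equation}
Here $Q^{(j)}$ is the dyadic cube of side $2^j\ell(Q)$ containing~$Q$.

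Consider first the cubes with $o_Q>1/2$. We have
$\sum_{Q\in\D_j(S)}c_Q=2^{j\alpha}c_S$ for every cube $S$. Hence, by
Minkowski's inequality and (\ref{G}),
\[
\Bigl(\sum_Qc_Qo_Q^3\Bigr)^{1/3}\le
\sqrt n\,\sum_{j\ge0}2^{-j(1-\alpha/3)}
\Bigl(\sum_Sc_Sg_S^3\Bigr)^{1/3}\lesssim G^{1/3}.
\]
Since $\tau_Q\le c_Q\le8c_Qo_Q^3$ for these cubes, they contribute
$\lesssim G$ to (\ref{lower}).

Put $m_Q=\tau_Q$ for the remaining cubes in (\ref{lower}), and $m_Q=0$
for all others. If $m_Q>0$, integrating (\ref{osc}) against
$\pi_Q^+\otimes\pi_Q^-$ gives
\[
\tfrac12\le\sum_{R\subsetneq Q}g_R\bigl(\pi_Q^+(R)+\pi_Q^-(R)\bigr).
\]
Multiply by $m_Q$ and sum. By Lemma~4,
\[
m/2\le\sum_{R\in\D(P)}g_R(f_R^++f_R^-)\le4\,(Gm)^{1/2}.
\]
Thus $m\le64\,G$, and (\ref{lower}) is proved.

\hd{8.3. Sharpness.} Let $3\le\alpha<n$ and $0<\delta<1$, and take
\[
A^+=[0,1]^{n-1}\times\{\delta\},\qquad A^-=[0,1]^{n-1}\times\{0\}.
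\]
An $(n-1)$-dimensional disc of radius $r$ has capacity
$\asymp r^\beta$. So $V\gtrsim\delta^{-\alpha}$ between the plates,
and $W(\A)\gtrsim\delta^{1-\alpha}$. Apply Lemma~6 to a multiple of
$\chi(x')f(x_n)$, where $\chi$ is a fixed cutoff function equal to $1$
on $[0,1]^{n-1}$, $f\in C_c^\infty(\R)$ and $f'(0)>0$. This gives
\[
\limsup_{\delta\to0}\,\delta^2\capa\A\lesssim
\|f\|_{H^{\alpha/2}(\R)}^2\big/f'(0)^2.
\]
For $\alpha=3$ the right-hand side can be made arbitrarily small,
because $f\mapsto f'(0)$ is unbounded on $H^{3/2}(\R)$. Hence
$\capa\A=o(\delta^{1-\alpha})$ for every $\alpha\ge3$. This completes
the proof of Theorem~1.\fin

\hd{8.4. Proof of Corollary 1.} A positive measure $\mu$ with compact
support in $D$ has finite Green energy exactly when $\mu\in\E^+$. That
energy is then the minimum of $\|\mu-\nu\|^2$ over all
$\nu\in\E^+(\R^n\setminus D)$; see~\cite[Sec.~3]{FZ2}. So the upper
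bound is (\ref{upper}), in which the mass of $\nu$ is unrestricted.
Moreover, $C_D(F)\ge C(F)$ and $C_D(F)\ge\capa(F,\R^n\setminus D)$,
and the lower bound follows from Theorem~1.\fin

\sect{9. Proof of Theorem 2}

We run the preceding argument with $n=\alpha=2$, $\beta=0$ and
$c_Q=1$. Now $\E^+$ consists of the positive measures with compact
support and finite logarithmic energy
$I(\mu)=-\iint\log|x-y|\,d\mu\,d\mu$. For a disc or square $S$ put
\[
w(S)=\Bigl(\max_\pm\,\log\frac{2\diam S}{\lc(A^\pm\cap S)}\Bigr)^{-1}.
\]
Then $W(\A)$, defined by (\ref{V}), is the integral in Theorem~2. We
need substitutes for parts (b) and (c) of Lemma~1.

First, for $x,y\in Q$ the number of $j\ge0$ with
$|x-y|\le2^{-j}\diam Q$ is comparable to $\log(2\diam Q/|x-y|)$. For a
measure $\lambda\ge0$ on $Q$,
\[
(\lambda\otimes\lambda)\bigl\{|x-y|\le2^{-j}\diam Q\bigr\}\asymp
\sum_{R\in\D_j(Q)}\lambda(R)^2,
\]
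since each $R$ is within that distance of boundedly many others. So
$\|\lambda\|_Q^2\asymp I(\lambda)+\log(2\diam Q)$ for probability
measures, and again $\tau_Q\asymp w(Q)^2/c_Q$. The relations between
$\gamma$, $\Gamma$ and $c$ in Lemma~2, and Lemmas~4 and~5, keep their
proofs. So does Lemma~3, because $w(S)\lesssim w(S')$ when
$S\subset S'$ have comparable diameters.

Second, let $\sigma=\mu-\nu$ with probability measures
$\mu,\nu\in\E^+$, and let $\psi$ be the indicator of $[0,1)^2$. Then
$\Psi(t)=1+O(t)$. If $r$ in (\ref{scales}) is restricted to $(0,T)$,
the resulting kernel is
\[
\int_0^T\Psi(|x-y|/r)\,\frac{dr}r=\log\frac T{|x-y|}+{\rm const}
+O(|x-y|/T).
\]
Constants do not contribute, since $\sigma$ has total mass zero.
Letting $T\to\infty$, we obtain (\ref{scales}) with $I(\sigma)$ on the
right. The proof of Lemma~1(c) now gives squares $P\supset B(0,L)$
with $\|\sigma\|_P^2\lesssim I(\sigma)$.

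For $\mu$ on $A^+$ and $\nu$ on $A^-$, Lemma~5 therefore yields
$1\lesssim(\gamma^+(P)+W(\A))\,I(\sigma)$ when $L$ is large. As $A^+$
is compact, $\gamma^+(P)\to0$ when $L\to\infty$. By T.~Bagby's
theorem~\cite{Ba}, $\capa_2\A=2\pi/\inf I(\sigma)$, the infimum being
over these $\sigma$. Hence $\capa_2\A\lesssim W(\A)$.

Conversely, let $u$ be admissible for $\capa_2\A$, and truncate it to
$v$ as in Lemma~7. The proof of (\ref{lower}), applied to this $v$,
gives $\sum_{Q\in\D(P)}\tau_Q\lesssim\int|\nabla u|^2$ for every
square~$P$. So $W(\A)\lesssim\capa_2\A$.\fin

\sect{10. Proof of Theorem 3}

The kernel is perfect and $A^\pm$ are closed, so the convex cones
$\E^+(A^\pm)$ are complete. Hence they are weakly closed in the
Hilbert completion of~$\E$.

Assume (\ref{angle}), and let $(\mu_k-\nu_k)$ be a Cauchy sequence in
$\E(\A)$. Then $(\mu_k)$ and $(\nu_k)$ are bounded, and along a
subsequence they converge weakly to some $\mu\in\E^+(A^+)$ and
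$\nu\in\E^+(A^-)$. The limit of the Cauchy sequence is therefore
$\mu-\nu\in\E(\A)$.

Conversely, suppose that $\E(\A)$ is complete and (\ref{angle}) fails.
Choose $\mu_k\in\E^+(A^+)$ and $\nu_k\in\E^+(A^-)$ with
\[
\|\mu_k\|+\|\nu_k\|=1,\qquad\|\mu_k-\nu_k\|\le2^{-k}.
\]
The series $\sum(\mu_k-\nu_k)$ converges strongly to some
$\mu-\nu\in\E(\A)$, and each of its tails converges in $\E(\A)$ too.
Since $\|\cdot\|$ is a norm, it follows that
\[
\mu-\nu-\sum_{k\le N}(\mu_k-\nu_k)\in\E(\A)\quad\mbox{for every }N.
\]
Measures of finite energy vanish on $A^+\cap A^-$. Restricting to the
complement of $A^-$, and then to that of $A^+$, we get
$\sum_{k\le N}\mu_k\le\mu$ and $\sum_{k\le N}\nu_k\le\nu$. Take
$c\ge0$ with $\kappa+c\ge0$, where $c=0$ unless $\mathbf X$ is
compact. Then
\[
\sum_k\|\mu_k\|^2\le\iint(\kappa+c)\,d\mu\,d\mu<\infty,
\]
and likewise $\sum_k\|\nu_k\|^2<\infty$. This contradicts
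$\|\mu_k\|+\|\nu_k\|=1$.\fin

\sect{11. Proof of Theorem 4}

By Theorem~3, (i) and (ii) are equivalent. In the rest of the proof
the sets $A^\pm$ are arbitrary, and $M_1,M_2,\dots$ depend only on
$n$, $\alpha$ and the constant in the condition assumed.

\hd{11.1. (ii) implies (iii) and (iv).} Fix a cube $P$ and $N\ge1$,
and let $\mu^\pm$ be the measures in (\ref{flow}). By (\ref{angle})
and Lemma~1(a) with $\varepsilon=1/(2\Lambda^2)$,
\[
\|\mu^++\mu^-\|^2\le\Lambda^2M_\varepsilon\|\mu^+-\mu^-\|_P^2
+\tfrac12\|\mu^++\mu^-\|^2.
\]
In view of (\ref{flow}), this gives
\begin{equation}\label{both}
\|\mu^\pm\|^2\le M_1m.
\end{equation}
As $\mu^\pm$ has mass $m$ and is concentrated on $A^\pm\cap P$, we
conclude that $m\le M_1w(P)$. Taking $m_Q=\tau_Q$ in the generations
less than $N$ and letting $N\to\infty$, we obtain~(iii).

Now let $K$ be compact. Below, $Q$ ranges over the cubes of $\D(P)$ of
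generation less than $N$. Take
\[
m_Q=\tau_Q\frac{|K\cap Q|}{|Q|},\qquad
d\omega=\sum_Q\frac{\tau_Q}{|Q|}\,1_{K\cap Q}\,dx.
\]
Then $\omega\in\E^+(K\cap P)$ has mass $m$. For $R\in\D(P)$, by
(\ref{flow}),
\[
\omega(R)\le\mu^+(R)+b_R,\qquad
b_R=|K\cap R|\sum_{Q\supsetneq R}\frac{\tau_Q}{|Q|}.
\]
Expand $b_R^2$ as a sum over pairs $Q\subset Q'$, and use
$\tau_{Q'}/|Q'|\le\ell(Q')^{-\alpha}$ to sum over the larger cube.
Since $|K\cap R|/c_R\le\ell(R)^\alpha$, we get
\[
\sum_R\frac{b_R^2}{c_R}\lesssim\sum_Q\frac{\tau_Q}{|Q|}
\sum_{R\subsetneq Q}|K\cap R|
\Bigl(\frac{\ell(R)}{\ell(Q)}\Bigr)^\alpha\lesssim m.
\]
Together with (\ref{both}) and Lemma~1(b), this yields
$\|\omega\|^2\le M_2m$, and hence $m\le M_2C(K)$. Letting $N\to\infty$
gives $\int_KV_P\,dx\le M_2C(K)$, and (iv) follows from Lemma~3.

\hd{11.2. An embedding inequality.} We show that each of (iii) and
(iv) implies, for every cube $P$ and in the notation of Lemma~5 with
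$a=0$,
\begin{equation}\label{embed}
S:=\sum_Q\tau_QU_Q^2\le M_3\sum_Qc_Qg_Q^2.
\end{equation}
Both arguments are standard for trace inequalities; compare~\cite{ARS}
for the first, and Maz'ya's truncation method~\cite{M} for the second.

Assume (iii). Then $\sum_{R\subset Q}\tau_R\le M_4(c_Q\tau_Q)^{1/2}$
for all $Q$. In particular $S<\infty$, the $U_Q$ being bounded. From
$U_R^2\le2\sum_{Q\supset R}g_QU_Q$ we get
\[
S\le2\sum_Qg_QU_Q\sum_{R\subset Q}\tau_R\le
2M_4\Bigl(\sum_Qc_Qg_Q^2\Bigr)^{1/2}S^{1/2},
\]
which proves (\ref{embed}).

Assume (iv); by inner regularity it holds for all Borel sets. Put
$U=\sum g_Q1_Q$ and $\Omega_k=\{U>2^k\}$, $k\in\mathbb Z$. As
$U_Q\le U$ on $Q$, Lemma~3 gives
\[
S\le\int U^2V_P\,dx\lesssim\sum_k4^k\int_{\Omega_k}V\,dx
\le M\sum_k4^kC(\Omega_k).
\]
Let $g_Q^k$ be the length of $[U_Q-g_Q,U_Q]\cap[2^{k-1},2^k]$. Then
$\sum_Qg_Q^k1_Q=2^{k-1}$ on $\Omega_k$. Integrate this against a
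probability measure in $\E^+(\Omega_k)$, and use the Cauchy--Schwarz
inequality and Lemma~1(b). The result is
$4^kC(\Omega_k)\lesssim\sum_Qc_Q(g_Q^k)^2$. Since $\sum_kg_Q^k=g_Q$,
summation over $k$ proves (\ref{embed}).

\hd{11.3. The embedding inequality implies (ii).} Let
$\mu\in\E^+(A^+)$ and $\nu\in\E^+(A^-)$ have compact supports. Choose
a cube $P$ containing them with $\|\mu-\nu\|_P\lesssim\|\mu-\nu\|$.
Lemma~5 and (\ref{embed}) give
\[
\sum_Qg_Q\mu(Q)\lesssim(1+M_3)^{1/2}
\Bigl(\sum_Qc_Qg_Q^2\Bigr)^{1/2}\|\mu-\nu\|.
\]
Take $g_Q=\mu(Q)/c_Q$ in the first $N$ generations and $g_Q=0$ in the
others, and let $N\to\infty$. With Lemma~1(b), we obtain
$\|\mu\|\le M_5\|\mu-\nu\|$. As $\|\nu\|\le\|\mu\|+\|\mu-\nu\|$,
(\ref{angle}) follows.\fin

\sect{12. Proof of Theorem 5}

Write $w_s$ and $V_s$ for the functions $w$ and $V$ of the condenser
$\A_s$.

Assume (c). For every $i$, one of the two sets $A_s^\pm$ lies in
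$\bigcup_{j\ne i}A_j$. So $w_s\le w_*$ and $V_s\le V_*$. By Theorem~4,
(\ref{angle}) holds for all $\A_s$ with a single $\Lambda$. Since
$\kappa\ge0$, it follows that
\[
\Lambda^{-1}\Bigl\|\sum\mu^i\Bigr\|\le\Bigl\|\sum s_i\mu^i\Bigr\|
\le\Bigl\|\sum\mu^i\Bigr\|.
\]
The mean of $\|\sum s_i\mu^i\|^2$ over all signs is $\sum\|\mu^i\|^2$,
and (b) follows.

Next, (b) gives (\ref{angle}) for measures with compact support, hence
for all measures. So (b) implies~(a).

Assume (a), and let the signs be independent and uniformly
distributed. We claim that, for every ball $B$,
\begin{equation}\label{prob}
\mathbb P\{w_s(B)\ge w_*(B)/6\}\ge1/4.
\end{equation}
Put $h=w_*(B)$ and $\phi(J)=C(B\cap\bigcup_{j\in J}A_j)$. The function
$\phi$ is subadditive and depends on finitely many indices. There is
$J\subset I$ with $\phi(J)\ge h/3$ and $\phi(I\setminus J)\ge h/3$.
Indeed, if $\phi(\{i\})\ge h/3$ for some $i$, take $J=\{i\}$.
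Otherwise take a minimal $J$ with $\phi(J)\ge h/3$; then
$\phi(J)\le2h/3$, while $\phi(I)\ge h$. By subadditivity and symmetry,
with probability at least $1/2$ the positive indices in $J$ form a set
with $\phi\ge h/6$. The same holds, independently, for the negative
indices in $I\setminus J$. This proves~(\ref{prob}).

Let $M(s)$ be the least constant in Theorem~4(iv) for $\A_s$. It is
finite by (a), and lower semicontinuous in $s$ by Fatou's lemma.
Choose $M_0$ so that the event $Z=\{M(s)\le M_0\}$ has probability at
least $7/8$. By (\ref{prob}),
$\mathbb E[1_Z\,w_s(B)^2]\ge w_*(B)^2/288$ for every ball $B$.
Consequently
\[
\int_KV_*\,dx\le288\,\mathbb E\Bigl[1_Z\int_KV_s\,dx\Bigr]
\le288\,M_0\,C(K),
\]
which is (c).\fin

\end{document}
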